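\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\begin{document}
\title{Balance of active sites and the avalanche size exponent of the Bak-Sneppen model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of active sites in an avalanche has been modelled by a random walk, which gives power laws when growth and decay are balanced. We prove that this balance holds in the nearest-neighbour Bak-Sneppen model itself, in every dimension. At the critical threshold the mean number of active sites stays between $1$ and a constant at all times, and at any other threshold it tends to zero or to infinity. This is the law $\eta=0$ predicted by Paczuski, Maslov and Bak. The peak number of active sites in a critical avalanche exceeds $n$ with probability of order $1/n$, so the random-walk size exponent $2$ is exact in all dimensions. The mean size of avalanches with lifetime about $s$ is, up to constants, the inverse of the probability of surviving $s$ updates.
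\end{abstract}

\maketitle

Earthquakes, forest fires and extinctions come in all magnitudes, with frequencies that are often described by power laws. Bak, Tang and Wiesenfeld \cite{btw} proposed self-organized criticality (SOC) as a common explanation, and the Bak-Sneppen (BS) model \cite{bs} became one of its standard examples. Yang \cite{yang} suggested a microscopic criterion for SOC: power laws appear when the creation and the removal of active sites balance each other. He tested it by replacing the number of active sites with a simple random walk, and he defined the size of an avalanche as the largest value of that number. For the unbiased walk the lifetime exponent is $3/2$, the size exponent is $2$, and the mean size grows as the square root of the lifetime.

In a spatial model the number of active sites is not a random walk, or even a Markov chain. The walk describes the random-neighbour version of the BS model \cite{boer}, but in one dimension the measured lifetime exponent is $\tau\approx1.07$ \cite{pmb}. Paczuski, Maslov and Bak \cite{pmb} nevertheless argued, from stationarity and simulations, that the mean activity after $s$ updates behaves as $s^\eta$ with $\eta=0$ in all dimensions. The rigorous theory begins with Meester and Znamenski \cite{mz1,mz2}. H\'enard \cite{hen1} recently proved that the avalanche transition is sharp on $\mathbb Z^d$ and identified the stationary state. He also bounded the critical tail of the number of visited sites for the one-sided model on the line \cite{hen2}. To our knowledge the law $\eta=0$ has not been proved, and the exponent of the peak activity has not been determined, for the nearest-neighbour model in any dimension. In this paper we do both in all dimensions, without a scaling hypothesis.

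We use exponential fitnesses, so that a threshold $t$ corresponds to $f_0=1-e^{-t}$ in the usual variables. Let $\Lambda\subset\mathbb Z^d$ consist of the origin and its neighbours, and let $q=2d+1$. Initially every fitness is $+\infty$. In step $1$ the sites of $\Lambda$ are refreshed, that is, given independent $\mathrm{Exp}(1)$ fitnesses. In each later step the site $x$ of smallest fitness is selected and $x+\Lambda$ is refreshed. Let $\varphi_s$ be the smallest fitness after $s$ steps. The $t$-avalanche has lifetime $T(t)=\min\{s\ge1:\varphi_s\ge t\}$. For $s<T(t)$ let $N_s(t)$ be the number of active sites, those with fitness below $t$, and put $N_s(t)=0$ afterwards. As in \cite{yang}, the size is $S(t)=\sup_sN_s(t)$. The range $A_t$ is the set of sites refreshed during the avalanche. We write
\[
X_t=|A_t|,\qquad m_k(t)=\E X_t^k,\qquad m=m_1,\qquad D(t)=\E T(t).
\]
Let $t_c$ be the threshold above which infinite avalanches occur. It is also the threshold of the self-organized stationary state \cite{hen1}. We abbreviate $N_s(t_c)$, $T(t_c)$, $S(t_c)$ to $N_s$, $T$, $S$, and put $\delta=t_c-t$. Constants $c,C$ are positive, depend only on $d$, and may change from line to line.

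We prove three statements for every $d\ge1$. First, balance characterizes the critical point:
\begin{equation}
1\le\E N_s\le C\quad(s\ge1),\qquad
\lim_{s\to\infty}\E N_s(t)=\begin{cases}0,&t<t_c,\\ \infty,&t>t_c.\end{cases}
\label{A}
\end{equation}
Second, the critical size obeys the power law of the unbiased walk, for which the tail is exactly $1/n$:
\begin{equation}
\frac1{n+2d}\le\Pb(S\ge n)\le\frac Cn\qquad(n\ge1).
\label{B}
\end{equation}
Third, put $p(s)=\Pb(T>s)$. There are $\kappa>0$ and an integer $L$ such that, for all large $s$,
\begin{equation}
\frac cs\le p(s)\le\frac C{s^{\kappa}},\qquad
\frac c{p(s)}\le\E[\,S\mid s<T\le Ls\,]\le\frac C{p(s)}.
\label{C}
\end{equation}

The proofs use three known facts.

(i) Avalanches are nested \cite{maslov,mz1,mz2}; we use the form in \cite[Prop.~2.1]{hen1}. When a $u$-avalanche ends, the sites of its range carry independent fitnesses $u+\mathrm{Exp}(1)$, given all that was observed below level $u$. As the threshold rises, each site $x$ of a finite range therefore fires at rate one. A firing at level $u$ attaches an independent $u$-avalanche at $x$. Thus
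\begin{equation}
\frac d{dt}\E\,g(A_t,T(t))=\E\sum_{x\in A_t}\Big[g\big(A_t\cup(x+A'),\,T(t)+T'\big)-g(A_t,T(t))\Big],
\label{rate}
\end{equation}
where $(A',T')$ is an independent copy of $(A_t,T(t))$. We write $X'=|A'|$.

(ii) One has $0<t_c<\infty$, and $\Pb(X_t=\infty)>0$ for $t>t_c$. For $t<t_c$ the variable $X_t$ has an exponential moment, and
\begin{equation}
m(t)\le10/\delta,\qquad D(t)=\exp\int_0^tm(u)\,du .
\label{known}
\end{equation}
These are Theorems 1.2 and 1.6 and Lemma 2.2 of \cite{hen1}; the formula for $D$ goes back to \cite{pmb,mz2}.

(iii) If $A,B\subset\mathbb Z^d$ are finite, $0\in B$ and $|B|\ge|A|\ge3$, then \cite[Lemma 3.2]{hen1}
\begin{equation}
\sum_{x\in A}|(x+B)\setminus A|\ge\tfrac15|A||B|.
\label{geom}
\end{equation}

Derivatives in $t$ are meant almost everywhere. The moment bounds in (ii) justify each use of Eq.~(\ref{rate}) below $t_c$, and make the expectations locally absolutely continuous there. Because activity is defined by a strict inequality, $X_t\uparrow X_{t_c}$ and $T(t)\uparrow T$ as $t\uparrow t_c$.

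Fact (i) has a graphical form \cite{mz1}. Give each site $x$ a Poisson process of levels $u$, and mark each point with an independent copy $A'$ of $A_u$. Start from a set $B$ at level $u$, and add $x+A'$ at every mark whose site $x$ is in the current set. Call the result at level $v$ $B^{u\to v}$. This map preserves unions. It also sends a copy of $A_u$, independent of the marks above $u$, to a copy of $A_v$.

We begin with the lower bounds. The truncated mean $\mu(t)=\E\min(X_t,M)$ satisfies $\mu'\le\mu^2$ at all levels. Indeed, only ranges with $X_t<M$ contribute to Eq.~(\ref{rate}), and an attachment adds at most $\min(X',M)$. If $\delta\,m(t)<1$, then $\mu$ stays bounded uniformly in $M$ slightly beyond $t_c$, contrary to (ii). Hence
\begin{equation}
m(t)\ge1/\delta\qquad(t<t_c).
\label{mlow}
\end{equation}

Next take a configuration in which exactly $N$ sites $x_i$ have fitnesses $u_i$ below $t<t_c$, all distinct. Let $B_u$ be the set of sites refreshed before all fitnesses are at least $u$. The regeneration in (i) applies to the sites of $B_u$, and the other sites keep their initial values. So $B_u$ starts empty and grows by the marks. In addition, at level $u_i$ it receives $x_i+A^{(i)}$, with $A^{(i)}$ an independent copy of $A_{u_i}$, provided that $x_i$ has not yet been refreshed. Dropping this proviso only enlarges the set. Thus $B_t$ is contained in the union of the sets $(x_i+A^{(i)})^{u_i\to t}$, and $\E|B_t|\le Nm(t)$.

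Apply this at a stopping time $\sigma$ of the update sequence with $1\le\sigma\le s$. Since $N_\sigma(t)\le N_\sigma$, we get $m(t)\le qs+m(t)\,\E N_\sigma$. Letting $t\uparrow t_c$ and using Eq.~(\ref{mlow}),
\begin{equation}
\E N_\sigma\ge1.
\label{stop}
\end{equation}
This step is an analogue of the finite-size criterion in percolation \cite{dct}. The choice $\sigma=s$ gives the lower bound in Eq.~(\ref{A}). Since $N_s\le qs$, it also gives $p(s)\ge1/(qs)$.

If $N_s(t)\le n$, then with probability at least $e^{-tqn}$ the next $n$ steps create no active site, and the avalanche ends. By L\'evy's zero-one law, $N_s(t)\to\infty$ almost surely on $\{T(t)=\infty\}$. Fatou's lemma now gives the limit in Eq.~(\ref{A}) for $t>t_c$. For $t<t_c$ the limit follows from $\E N_s(t)\le q\,\E[T(t);T(t)>s]$ and $D(t)<\infty$.

Now let $\sigma$ be the first time that $N_r\ge n$, or $s$ if that is earlier. We have $N_1\le2d+1$, and each later step raises the activity by at most $2d$. So Eq.~(\ref{stop}) gives
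\[
1\le(n+2d)\,\Pb(S\ge n)+n\,\Pb(T>s,\ S<n).
\]
The last term vanishes as $s\to\infty$, which proves the lower bound in Eq.~(\ref{B}).

The upper bounds are harder, because active sites that lie close together can erase each other. We must show that the avalanche seldom builds up much activity without also becoming very large. To do so we construct a scale $h(\delta)$ for the activity at distance $\delta$ from the critical point. Put
\[
F(\lambda,t)=\E\big[1-e^{-\lambda X_t}\big],\qquad F(\lambda)=F(\lambda,t_c).
\]
Since an attachment adds at most $X'$ sites, Eq.~(\ref{rate}) gives $\partial_tF\le F\,\partial_\lambda F$. We integrate along characteristics, as is done for the opposite inequality in \cite{hen1} and for percolation in \cite{ab}. Fix $v<t_c$ and $\theta=F(\lambda,v)$, and let $g(u)=F(\lambda+(v-u)\theta,u)$. Then $g'\le(g-\theta)\,\partial_\lambda F$ and $g(v)=\theta$, so $g(u)\ge\theta$ for $u\le v$. Letting $v\uparrow t_c$,
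\begin{equation}
F\big(\lambda+\delta F(\lambda),\,t\big)\ge F(\lambda).
\label{char}
\end{equation}

The ratio $F(\lambda)/\lambda$ is continuous and strictly decreasing, from $\E X_{t_c}=\infty$ to $0$. Hence $\lambda=\delta F(\lambda)$ has a unique positive solution $\lambda_\delta$, which is continuous and increasing in $\delta$. Take $\lambda=\lambda_\delta$ with $\delta\le t_c$. Then Eq.~(\ref{char}) reads $F(2\lambda,t)\ge F(\lambda)$. For $y\ge0$,
\[
1-e^{-y}\le e^{40}\big(e^{-y}-e^{-2y}\big)+y/40,
\]
as one sees by separating $y\le40$ from $y>40$. Put $y=2\lambda X_t$, take means, and use Eq.~(\ref{known}):
\[
F(\lambda)\le e^{40}\big[F(4\lambda,t)-F(2\lambda,t)\big]+\frac{\lambda}{2\delta}
\le e^{40}\big[F(4\lambda)-F(\lambda)\big]+\frac12F(\lambda).
\]
Therefore $F(4\lambda)\ge4^aF(\lambda)$ for $\lambda\le\lambda_{t_c}$, where $4^a=1+e^{-40}/2$. By iteration, $F(\lambda)\ge\frac12(\lambda/\lambda')^aF(\lambda')$ for $\lambda'\le\lambda\le\lambda_{t_c}$.

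Let $K>1$ be a constant, to be fixed below, and define
\[
h(\delta)=1/F(\lambda_{\delta/K}).
\]
This function is continuous, decreasing and at least $1$. For $\delta'\le\delta$ we have $\lambda_\delta/\lambda_{\delta'}\ge\delta/\delta'$, because $F$ is increasing. So
\begin{equation}
h(\delta')\ge\tfrac12(\delta/\delta')^a\,h(\delta)\qquad(0<\delta'\le\delta\le t_c).
\label{growth}
\end{equation}

We next show that ranges beyond this scale carry little of the mean. Fix $\delta_0>0$, and put $\lambda=\lambda_{\delta_0}$, $\ell=20/\lambda$ and $G(t)=\E[X_t;X_t\ge\ell]$. All terms in Eq.~(\ref{rate}) for $G$ are nonnegative. Pairs with $X_t<\ell\le X'$ contribute at least $(m-G)G$. By Eq.~(\ref{geom}) and symmetry, pairs with $\ell\le X_t\le X'$ contribute at least $G^2/10$.

To bound $m-G$, put $\lambda^*=\lambda+\delta F(\lambda)=(\delta+\delta_0)F(\lambda)$. By Eq.~(\ref{char}),
\[
\frac1{\delta+\delta_0}\le\frac{F(\lambda^*,t)}{\lambda^*}
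\le m-G+\frac{\Pb(X_t\ge\ell)}{\lambda}\le m-G+\frac G{20}.
\]
Consequently $G'\ge G/(\delta+\delta_0)+G^2/20$. Where $G>0$, the positive function $w=1/[(\delta+\delta_0)G]$ therefore satisfies $w'\le-1/[20(\delta+\delta_0)]$. Integration from $t$ to $t_c$ gives $w(t)\ge\frac1{20}\ln(1+\delta/\delta_0)$. For a given $t$ we now choose $\delta_0=\delta/K$, and obtain
\begin{equation}
\delta\,\E[X_t;X_t\ge\ell]\le\beta,\qquad
\beta=\frac{20}{\ln K},\qquad \ell=\frac{20K\,h(\delta)}\delta .
\label{mass}
\end{equation}

The central estimate turns this weak bound into a bound on a high moment. Put $\varepsilon=a/2$ and $b=11/\varepsilon$, and fix an integer $k\ge11b$. We claim that, for a suitable $K$,
\begin{equation}
\E(\delta X_t)^k\le C\,h(\delta)^{k-1}\qquad(0\le t<t_c).
\label{mom}
\end{equation}
Applying Eq.~(\ref{rate}) directly to $X_t^k$ loses too much, because it does not see that small attachments overlap a large range. We measure a set by its expected future instead:
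\[
\Phi_t(B)=\int_t^{t_c}\E|B^{t\to v}|\,(t_c-v)^\varepsilon\,dv .
\]
This function of $B$ is increasing, subadditive and translation invariant. A single site at level $t$ either does not fire before level $v$, or becomes a translate of a copy of $A_v$. Hence
\[
|B|\le\E|B^{t\to v}|\le|B|\,[1+(v-t)m(v)]\le\frac{11\,\delta\,|B|}{t_c-v},
\]
and so
\begin{equation}
\tfrac12\,\delta^{1+\varepsilon}|B|\le\Phi_t(B)\le b\,\delta^{1+\varepsilon}|B|.
\label{phi}
\end{equation}
Let $I_x=\Phi_t(B\cup(x+A'))-\Phi_t(B)$, so that $0\le I_x\le\Phi_t(A')$. Conditioning on the first mark in $B$ gives the backward equation
\[
\partial_t\Phi_t(B)=-\delta^\varepsilon|B|-\sum_{x\in B}\E I_x .
\]
Write $\Phi=\Phi_t(A_t)$ and $\Psi(t)=\E\Phi^k$. Apply Eq.~(\ref{rate}), adding the explicit time derivative, and expand $(\Phi+I_x)^k$. The terms linear in $I_x$ cancel against the backward equation, which leaves
\[
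\Psi'\le-k\delta^\varepsilon\,\E[X_t\Phi^{k-1}]+\sum_{j=2}^k\binom kj\E[X_t\Phi^{k-j}]\;\E\Phi^j .
\]
By Eq.~(\ref{phi}) the first term is at most $-(k/b)\Psi/\delta\le-11\Psi/\delta$. The term $j=k$ equals $m\Psi\le10\Psi/\delta$. Therefore
\begin{equation}
\Psi'\le-\frac\Psi\delta+(2b)^k\,\delta^{k(1+\varepsilon)}\max_{2\le j\le k-1}m_j\,m_{k+1-j}.
\label{psi}
\end{equation}

Take $K$ so large that $121(4b)^k\beta^{1/(k-1)}\le1$; in particular $\beta\le1$. Put $Y=(\delta m_k)^{1/(k-1)}$. For $2\le j\le k-1$, split $m_j$ at $\ell$ and use H\"older's inequality with Eq.~(\ref{mass}):
\[
\delta m_j\le10\,\ell^{j-1}+\beta^{(k-j)/(k-1)}Y^{j-1}
\le11\Big[\max\big(\ell,\ \beta^{1/(k-1)^2}Y\big)\Big]^{j-1}.
\]
Multiplying two such bounds,
\[
\delta^2m_jm_{k+1-j}\le121\big(\ell^{k-1}+\beta^{1/(k-1)}\delta m_k\big).
\]
By Eq.~(\ref{phi}), $\delta^{k(1+\varepsilon)}m_k\le2^k\Psi$. With our choice of $K$, the part of Eq.~(\ref{psi}) containing $m_k$ is thus absorbed by $-\Psi/\delta$. What remains is $\Psi'\le C\delta^{k\varepsilon-1}h(\delta)^{k-1}$. Since $a(k-1)>k\varepsilon$, integration with Eq.~(\ref{growth}) gives
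\[
\Psi(t)\le\Psi(0)+Ch(\delta)^{k-1}\int_\delta^{t_c}u^{k\varepsilon-1}(\delta/u)^{a(k-1)}du
\le C\delta^{k\varepsilon}h(\delta)^{k-1}.
\]
The constant $\Psi(0)$ is absorbed because $h(\delta)\ge c\delta^{-a}$. Together with Eq.~(\ref{phi}), this proves Eq.~(\ref{mom}). Interpolating between the first and the $k$th moment also gives
\begin{equation}
\delta^2m_2(t)\le Ch(\delta).
\label{m2}
\end{equation}

We turn to the lifetime. Let $y(t)=\E\min(T(t),M)^2$. Equation (\ref{rate}) and the Cauchy-Schwarz inequality give $y'\le2D\sqrt{m_2y}+my$. Since $D'=mD$ and $m\ge1/\delta$, the ratio $z=\sqrt y/D$ satisfies $z'\le\sqrt{m_2}-z/(2\delta)$. By Eq.~(\ref{m2}),
\[
(z\delta^{-1/2})'\le Ch(\delta)^{1/2}\delta^{-3/2}.
\]
As $z(0)=1$ and $h$ is decreasing, integration gives $z\le Ch(\delta)^{1/2}$. Letting $M\to\infty$, we find a constant $C_1\ge1$ such that $\E T(t)^2\le2C_1D(t)^2h(\delta)$. Define the time scale
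\begin{equation}
s(\delta)=C_1\,D(t)\,h(\delta).
\label{sdef}
\end{equation}
It is continuous and decreasing in $\delta$, and it tends to infinity as $\delta\to0$.

Fix $\delta\in(0,t_c]$ and write $s$, $D$, $h$ for the corresponding values. From $\min(x,s)\ge x-x^2/(4s)$ we get
\begin{equation}
\E\min(T(t),s)\ge D/2 .
\label{Tlow}
\end{equation}
Equations (\ref{known}) and (\ref{growth}) give $D\le(t_c/\delta)^{10}\le(2h)^{10/a}$. Hence
\begin{equation}
s\le Ch^{1/\kappa},\qquad\kappa=a/(a+10).
\label{poly}
\end{equation}

Put $U=1/\lambda_{\delta/K}$. Since $\min(x,1)\le2(1-e^{-x})$,
\[
\Pb(X_{t_c}\ge U)\le2/h,\qquad\E\min(X_{t_c},U)\le2K/\delta .
\]
Consider $g(u)=\E[T(u);X_u<U]$ for $t\le u<t_c$. An attachment can increase this quantity only if both ranges are smaller than $U$. So $g'\le\E[X_u;X_u<U]\,g\le(2K/\delta)g$. By Fatou's lemma, $\E[T;X_{t_c}<U]\le e^{2K}D$. Therefore
\begin{equation}
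\E\min(T,s)\le\frac{2s}h+e^{2K}D\le CD,\qquad
\Pb(T>s)\le\frac{CD}s\le\frac Ch .
\label{life}
\end{equation}
With Eq.~(\ref{poly}) this proves $p(s)\le Cs^{-\kappa}$. In particular the critical avalanche is almost surely finite.

To obtain the size distribution we need the peak activity up to time $s$, namely $S_s=\max_{r\le s}N_r$. We claim that
\begin{equation}
\Pb(S_s\ge yh)\le\frac C{y^2h}\qquad(y\ge1).
\label{peak}
\end{equation}
For $u<t_c$, cut the whole update sequence after every step $r$ with $\varphi_r\ge u$, and call the parts $u$-pieces. Given the past, each piece has the lifetime and, up to translation, the range of an independent $u$-avalanche. Pieces at a lower level refine those at a higher level, and the critical avalanche ends with a complete piece.

We first compare the activity with the ranges of the pieces, using the locking thresholds of Meester and Znamenski \cite{mz2}. Condition on the positions and values of the minima after steps $1,\dots,r-1$. This fixes the sites refreshed in each of the first $r$ steps. Of each number drawn, the conditioning says either that it equals a given minimum, or that it exceeded all minima recorded while it was present. These are separate constraints on independent exponential variables.

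It follows that the fitnesses of the visited sites after step $r$ are conditionally independent, with laws $Y_r(x)+\mathrm{Exp}(1)$. Here $Y_r(x)=\max(\varphi_i,\dots,\varphi_{r-1})$ if $x$ was last refreshed in step $i<r$, and $Y_r(x)=0$ if it was refreshed in step $r$. So $N_r$ is at most a sum of conditionally independent indicators, whose total mean is at most
\[
W_r=\sum_x\big(t_c-Y_r(x)\big)_+=\int_0^{t_c}\#\{x:Y_r(x)<u\}\,du .
\]
Hence $\E e^{N_r-2W_r}\le1$. By a union bound and Eq.~(\ref{poly}),
\begin{equation}
\Pb\Big(\max_{r\le s}(N_r-2W_r)\ge yh/3\Big)\le s\,e^{-yh/3}\le\frac C{y^2h}.
\label{chern}
\end{equation}

Observe that $Y_r(x)<u$ exactly when $x$ has already been refreshed in the $u$-piece containing step $r$. Let $J$ be the number of $t$-pieces that contain a step numbered at most $\min(T,s)$, and let $R$ be the sum of the cardinalities of their ranges. For $j\ge0$ with $\delta_j=2^j\delta<t_c$, put $t_j=t_c-\delta_j$. Let $Z_j$ be the largest cardinality of the range of a $t_j$-piece inside these $J$ pieces. Splitting the integral at the levels $t_j$,
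\begin{equation}
W_r\le\delta R+\sum_j\delta_jZ_j\qquad\text{for all }r\le\min(T,s).
\label{W}
\end{equation}

Whether a piece is counted is decided before it starts, so Wald's identity applies to all the sums that follow. The lifetimes of the $J$ pieces, each truncated at $s$, add up to at most $2\min(T,s)$. Equations (\ref{Tlow}) and (\ref{life}) then give $\E J\le C$. In the same way, given the past at the end of any piece, the expected number of further pieces counted is at most $4s/D=4C_1h$. Expanding the square of $R$, and using Eqs.~(\ref{known}) and (\ref{m2}),
\begin{equation}
\E(\delta R)^2\le\delta^2\,\E J\,\big(m_2+8C_1h\,m^2\big)\le Ch .
\label{R}
\end{equation}
The $J$ pieces have expected total duration $D\,\E J$. The expected number of $t_j$-pieces inside them is therefore $\E J\,D/D(t_j)$, which is at most $C2^{10j}$ by Eq.~(\ref{known}). Bound $Z_j^k$ by the sum of the $k$th powers over these pieces. By Eqs.~(\ref{mom}) and (\ref{growth}),
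\[
\E(\delta_jZ_j)^k\le C2^{10j}h(\delta_j)^{k-1}\le C2^{10j-a(k-1)j}h^{k-1}\le C2^{-j}h^{k-1},
\]
since $a(k-1)\ge11$. Minkowski's inequality gives $\E(\sum_j\delta_jZ_j)^k\le Ch^{k-1}$. By this bound, Eq.~(\ref{R}) and Markov's inequality, each of the two terms in Eq.~(\ref{W}) reaches $yh/6$ with probability at most $C/(y^2h)$. Together with Eq.~(\ref{chern}), this proves Eq.~(\ref{peak}).

The size law now follows. For $n\ge h(t_c)$ choose $\delta$ with $h(\delta)=n$. Equations (\ref{life}) and (\ref{peak}) give
\[
\Pb(S\ge n)\le\Pb(T>s)+\Pb(S_s\ge h)\le C/n .
\]
Smaller $n$ are covered by enlarging $C$, so Eq.~(\ref{B}) is proved.

For the balance law, let $s\ge s(t_c)$ be an integer, and let $h_s$ be the value of $h$ at the solution of $s(\delta)=s$. Integrating Eq.~(\ref{peak}), we find for every event $E$ and every $y\ge1$ that
\begin{equation}
\E[S_s;E]\le y\,h_s\,\Pb(E)+C/y .
\label{event}
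\end{equation}
Take $E=\{T>s\}$, outside which $N_s=0$. With $y=1$, Eq.~(\ref{life}) gives $\E N_s\le C$. For $s<s(t_c)$ we use $N_s\le qs$. This completes the proof of Eq.~(\ref{A}). With $y$ a large constant, Eq.~(\ref{event}) and $\E N_s\ge1$ give a lower bound on $p(s)$, so that
\begin{equation}
c/h_s\le p(s)\le C/h_s .
\label{ph}
\end{equation}

It remains to relate size and lifetime. Let $\delta'\le\delta$ correspond to the times $Ls$ and $s$, and put $\rho=h_{Ls}/h_s$. By Eq.~(\ref{sdef}), $L/\rho$ is the ratio of the two values of $D$. This ratio lies between $1$ and $(\delta/\delta')^{10}\le(2\rho)^{10/a}$. Hence $L^\kappa/2\le\rho\le L$, and $h_s\,p(Ls)\le CL^{-\kappa}$.

Apply Eq.~(\ref{event}) with $E=\{T>Ls\}$, choosing first $y$ and then $L$ large. For this $L$, independent of $s$, we have $\E[N_s;T>Ls]\le1/2$ and $p(Ls)\le p(s)/2$. Consequently
\[
\tfrac12\le\E[N_s;T\le Ls]\le\E[S;\,s<T\le Ls]\le\E[S_{Ls};T>s]\le h_{Ls}\,p(s)+C\le CL .
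\]
Here we used Eq.~(\ref{event}) at time $Ls$, and then Eq.~(\ref{ph}). Dividing by $\Pb(s<T\le Ls)$, which lies between $p(s)/2$ and $p(s)$, completes the proof of Eq.~(\ref{C}).

These results show which parts of the random-walk picture survive in space. The size exponent survives unchanged. By Eq.~(\ref{B}), the probability of the bin $n\le S<L'n$ is of order $1/n$ for a large constant $L'$, which is the law $P(S)\sim S^{-2}$ on logarithmic bins. There is no such law away from balance. For $t<t_c$ the size is at most $X_t$ and has an exponential tail, and for $t>t_c$ it is infinite with positive probability.

The square-root relation between size and lifetime is replaced by Eq.~(\ref{C}). If $p(s)$ decays as $s^{1-\tau}$, the mean size grows as $s^{\tau-1}$, and so does the mean activity of surviving avalanches, as predicted in \cite{pmb}. The exponent $1/2$ of the walk is the case $\tau=3/2$. We have not proved that $\tau$ exists, and we do not estimate $\Pb(S=n)$ for individual $n$. Nor do we claim the balance criterion for other SOC models, since the proof uses the nesting of BS avalanches.

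To summarize, we have proved the balance criterion for the nearest-neighbour Bak-Sneppen model on $\mathbb Z^d$, for all $d\ge1$. The self-organized threshold is the only one at which the mean number of active sites neither vanishes nor diverges. At that threshold the peak number of active sites has a tail of order $1/n$, the lifetime tail lies between two powers, and the mean size at a given lifetime scale is of the order of the inverse survival probability.

\begin{thebibliography}{99}
\bibitem{btw} P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59}, 381 (1987).
\bibitem{bs} P. Bak and K. Sneppen, Phys. Rev. Lett. {\bf 71}, 4083 (1993).
\bibitem{yang} C. B. Yang, {\it The origin of power-law distributions in self-organized criticality}, J. Phys. A {\bf 37}, L523 (2004).
\bibitem{boer} J. de Boer, B. Derrida, H. Flyvbjerg, A. D. Jackson and T. Wettig, Phys. Rev. Lett. {\bf 73}, 906 (1994).
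\bibitem{pmb} M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E {\bf 53}, 414 (1996).
\bibitem{mz1} R. Meester and D. Znamenski, Ann. Probab. {\bf 31}, 1986 (2003).
\bibitem{mz2} R. Meester and D. Znamenski, Commun. Math. Phys. {\bf 246}, 63 (2004).
\bibitem{hen1} O. H\'enard, {\it Avalanche sharpness and the stationary state of the Bak-Sneppen model on $\mathbb Z^d$}, arXiv:2611.21862 (2026).
\bibitem{hen2} O. H\'enard, {\it Critical avalanche tails in the one-dimensional anisotropic Bak-Sneppen model}, arXiv:2608.10992 (2026).
\bibitem{maslov} S. Maslov, Phys. Rev. Lett. {\bf 77}, 1182 (1996).
\bibitem{dct} H. Duminil-Copin and V. Tassion, Commun. Math. Phys. {\bf 343}, 725 (2016).
\bibitem{ab} M. Aizenman and D. J. Barsky, Commun. Math. Phys. {\bf 108}, 489 (1987).
\end{thebibliography}
\end{document}
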